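\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rn}[2]{[#1,#2]_{_{RN}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Span}{\operatorname{span}}
\def\diff{\mathsf{d}}

\begin{document}

\title{Hierarchies of $L_\infty$-structures beyond Nijenhuis forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchy theorem for Nijenhuis forms on $L_\infty$-algebras requires a form to commute with its square. We show that this hypothesis cannot be removed, we find its optimal weakenings, and we prove a converse. For an endomorphism of a Lie algebra with minimal polynomial of degree $r\geq 2$, the first $3r-5$ deformations decide whether there is a hierarchy, and this bound is sharp. Applications to Lie algebroids are given.
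\end{abstract}

\maketitle

\section*{Introduction}

An $L_\infty$-algebra, in the sense of Lada and Stasheff \cite{LS}, carries one bracket of each arity, and its Jacobi identity holds up to coherent homotopies. Lie algebras, Lie algebroids, Poisson structures and Courant algebroids can all be written in this language, so a construction on $L_\infty$-algebras is available in each of these geometries. One such construction comes from bi-Hamiltonian systems: deforming a bracket repeatedly by a Nijenhuis tensor produces a \emph{hierarchy}, that is, a sequence of pairwise compatible brackets. This was established in \cite{KSM} for Lie algebras and Lie algebroids, and in \cite{ALN13} for Courant algebroids.

Azimi, Laurent-Gengoux and Nunes da Costa \cite{AZ1} extended the construction to $L_\infty$-algebras. Given an $L_\infty$-structure $\mu$ and a vector valued form $\cN$ of degree zero, set $\mu_0=\mu$ and $\mu_{k+1}=\rn{\cN}{\mu_k}$, where $\rn{.}{.}$ is the Richardson-Nijenhuis bracket. They call $\cN$ co-boundary Nijenhuis if it has a square, that is, a form $\cK$ with $\rn{\cK}{\mu}=\mu_2$. They call it Nijenhuis if, in addition, $\rn{\cN}{\cK}=0$. Their main theorem says that the $\mu_k$ form a hierarchy when $\cN$ is Nijenhuis. Several of the geometric examples in \cite{AZ1,AZ2}, however, come with a square that does not commute with $\cN$.

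In this paper we determine how much of the commutation hypothesis is needed. One would like to drop it altogether, but this is impossible: a co-boundary Nijenhuis form gives $\rn{\mu_k}{\mu_l}=0$ for $k+l\leq 3$, and in general nothing more. Our main result, Theorem~\ref{main}, considers an arbitrary family of forms that raise the index of the $\mu_k$, up to lower terms. It lists the Jacobi identities that remain to be checked, and shows that none of them can be omitted. For instance, a commuting square satisfies $\rn{\cK}{\mu_a}=\mu_{a+2}$ for all $a$. Requiring this only for $a$ in a set $\Sigma$ forces a hierarchy \emph{if and only if $\Sigma+\Sigma$ contains every even natural number}. A set of density zero is therefore enough, and no finite set is.

One may also weaken $\rn{\cN}{\cK}=0$ to some other system of Lie relations between $\cN$ and $\cK$. We prove that such relations force a hierarchy \emph{if and only if they make $\rn{\cN}{\cK}$ a linear combination of $\cN$ and $\cK$} (Theorem~\ref{lie}). We also prove a converse of the hierarchy theorem: the forms that generate hierarchies are exactly the quotients of Nijenhuis forms (Theorem~\ref{converse}).

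On a Lie algebra no square is needed. An endomorphism with minimal polynomial of degree $r\geq2$ generates a hierarchy as soon as $\mu_1,\dots,\mu_{3r-5}$ are Lie brackets, and $3r-5$ is optimal for every $r$ (Theorem~\ref{bound}). On Lie algebroids, the choice $\Sigma=2\NN$ applies to the co-boundary Nijenhuis forms that \cite{AZ1} attaches to Poisson-Nijenhuis structures and to $P\Omega$-structures.

The first deformation $\mu_1$ has been studied in several settings. Sergyeyev \cite{Ser} uses the co-boundary condition for a Poisson bivector and a vector field, in connection with master symmetries, and Panasyuk \cite{Pan} uses it to study Lie pencils on semisimple Lie algebras. The recent near-derivations of Panyushev and Yakimova \cite{PY}, which extend Vinberg's quasi-derivations, are the operators for which the $\mu_k$ span at most a plane. Corollary~\ref{finite} treats spans of any finite dimension. Other notions of Nijenhuis operator on an $L_\infty$-algebra are introduced in \cite{SWZZ,BBZ}, and we do not consider them here.

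The paper has six sections. Section 1 recalls the hierarchy theorem and locates the obstructions to a hierarchy. Section 2 contains the main theorem and its first consequences. In Section 3 we classify the Lie relations that can replace commutation, and in Section 4 we prove the converse. Lie algebras are the subject of Section 5. In Section 6 we turn to Lie algebroids.

\section{Richardson-Nijenhuis bracket and hierarchies}

In this section we fix the notation, which follows \cite{AZ1}, and we show that a hierarchy meets one obstruction at each even order. Throughout, $\KK$ is $\mathbb R$ or $\mathbb C$, and $\NN=\{0,1,2,\dots\}$.

A \emph{vector valued form}, or simply a form, on a graded vector space $E$ is a formal sum, over $k\geq0$, of graded symmetric $k$-linear maps from $E$ to $E$. The $0$-forms are the elements of $E$. Forms make up a graded Lie algebra for the Richardson-Nijenhuis bracket
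\[
\rn{K}{L}=\iota_KL-(-1)^{\bar K\bar L}\iota_LK .
\]
Here $\bar K$ is the degree of $K$, and $\iota_KL$ is obtained by inserting $K$ in the first argument of $L$ and summing over unshuffles with Koszul signs. If $T$ is an endomorphism of degree zero and $L$ is a $k$-form, then
\begin{equation}\label{action}
\rn{T}{L}(X_1,\dots,X_k)=\sum_{i=1}^kL(X_1,\dots,TX_i,\dots,X_k)-T\bigl(L(X_1,\dots,X_k)\bigr).
\end{equation}
The bracket is symmetric on forms of degree $1$. An \emph{$L_\infty$-structure} is a form $\mu$ of degree $1$ with $\rn{\mu}{\mu}=0$. We allow it to be curved, i.e., to have a $0$-form component.

When $E$ is concentrated in degree $-1$, the forms of degree zero are the endomorphisms, the forms of degree $1$ are the skew-symmetric bilinear maps, and
\begin{equation}\label{jacobiator}
\rn{\nu}{\nu'}(X,Y,Z)=\nu(\nu'(X,Y),Z)+\nu'(\nu(X,Y),Z)+c.p.
\end{equation}
The $L_\infty$-structures are then the Lie brackets on $E$.

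From now on, $\mu$ is an $L_\infty$-structure on $E$ and $\cN$ is a form of degree zero. We write
\[
D=\rn{\cN}{\,.\,},\qquad \mu_k=D^k\mu,\qquad \cF_k=\Span(\mu_0,\dots,\mu_k).
\]

\begin{defn}
The form $\cN$ \emph{generates a hierarchy} if $\rn{\mu_k}{\mu_l}=0$ for all $k,l\geq0$. Following \cite{AZ1}, it is
\begin{itemize}
\item \emph{weak Nijenhuis} if $\rn{\mu}{\mu_2}=0$;
\item \emph{co-boundary Nijenhuis} if $\rn{\cK}{\mu}=\mu_2$ for some form $\cK$ of degree zero, called a \emph{square} of $\cN$;
\item \emph{Nijenhuis} if it has a square $\cK$ with $\rn{\cN}{\cK}=0$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 2.4]{AZ1}}]\label{old}
If $\cN$ is Nijenhuis with square $\cK$, then $\rn{\cK}{\mu_a}=\mu_{a+2}$ for all $a\geq0$, and $\cN$ generates a hierarchy.
\end{thm}

We say that the $\mu_k$ are \emph{compatible up to order $n$} if $\rn{\mu_k}{\mu_l}=0$ whenever $k+l\leq n$. The next lemma is the alternating sum argument used in \cite{ALN13} for Courant structures.

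\begin{lem}\label{step}
Let $m\geq1$, and assume that the $\mu_k$ are compatible up to order $2m-2$. Then they are compatible up to order $2m-1$, and
\begin{equation}\label{obstruction}
\rn{\mu_k}{\mu_{2m-k}}=(-1)^{m+k}\rn{\mu_m}{\mu_m},\qquad 0\leq k\leq 2m.
\end{equation}
\end{lem}

\begin{proof}
Since $D$ is a derivation, $\rn{\mu_k}{\mu_l}=0$ implies $\rn{\mu_{k+1}}{\mu_l}=-\rn{\mu_k}{\mu_{l+1}}$. Hence, if all brackets of order $n-1$ vanish, then $\rn{\mu_k}{\mu_{n-k}}=(-1)^k\rn{\mu_0}{\mu_n}$ for $0\leq k\leq n$. For $n=2m-1$, the case $k=n$ and the symmetry of the bracket give $\rn{\mu_0}{\mu_n}=0$. We may then take $n=2m$, which gives (\ref{obstruction}).
\end{proof}

By induction on $m$, we obtain:

\begin{prop}\label{equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] $\cN$ generates a hierarchy;
\item[(ii)] $\mu_m$ is an $L_\infty$-structure for every $m\geq1$;
\item[(iii)] $\rn{\mu}{\mu_{2m}}=0$ for every $m\geq1$.
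\end{itemize}
\end{prop}

\section{Hierarchies on $L_\infty$-algebras: main theorem and first consequences}

In this section we replace the commuting square by a family of forms whose action on the $\mu_k$ is only partly known. We determine exactly which of the obstructions $\rn{\mu_m}{\mu_m}$ such a family removes.

\begin{defn}
A \emph{type} is a triple $(d,\Sigma,c)$ made of an integer $d\geq1$, a subset $\Sigma\subset\NN$ and a function $c:\Sigma\to\KK$. A form $\cK$ of degree zero is a \emph{shift of type $(d,\Sigma,c)$} for $\cN$ if
\begin{equation}\label{shift}
\rn{\cK}{\mu_a}-c(a)\,\mu_{a+d}\in\cF_{a+d-1}\qquad\text{for all }a\in\Sigma .
\end{equation}
The type \emph{covers} an integer $m\geq1$ if there exist $a,b\in\Sigma$ such that
\[
a+b+d=2m\qquad\text{and}\qquad c(a)+(-1)^dc(b)\neq0 .
\]
\end{defn}

A commuting square is a shift of type $(2,\NN,1)$, and this type covers every $m\geq1$. The following result therefore contains the hierarchy statement of Theorem~\ref{old}.

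\begin{thm}\label{main}
Consider any family of types, and let $\cE$ be the set of integers $m\geq1$ that none of them covers.
\begin{itemize}
\item[(i)] Suppose that $\cN$ admits a shift of each of these types. If $\mu_m$ is an $L_\infty$-structure for all $m\in\cE$ with $m\leq n$, then the $\mu_k$ are compatible up to order $2n+1$. Consequently, $\cN$ generates a hierarchy if and only if $\mu_m$ is an $L_\infty$-structure for all $m\in\cE$.
\item[(ii)] None of these conditions can be omitted. For every $m\in\cE$, there is a nilpotent Lie algebra of dimension $2m+5$ with an endomorphism $\cN$ that admits a shift of each of the types, and such that
\[
\rn{\mu_k}{\mu_l}\neq0\iff k+l=2m .
\]
The shifts can be chosen so that the differences in (\ref{shift}) are zero.
\end{itemize}
\end{thm}

The examples in item (ii) come from the following construction, which will be used again in Section 3. Let $V$ be a vector space with a symmetric bilinear form $\langle.,.\rangle$, possibly degenerate. Place
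\[
E=V\oplus\KK e_1\oplus\KK e_2\oplus\KK e_3\oplus\KK z
\]
in degree $-1$. For $v\in V$, let $\nu_v$ be the skew-symmetric bilinear map defined by
\[
\nu_v(e_1,e_2)=v,\qquad \nu_v(e_3,w)=\langle v,w\rangle\,z\quad (w\in V),
\]
and vanishing on the other pairs of summands. For a skew-adjoint endomorphism $x$ of $V$, let $\check x$ be the endomorphism of $E$ that equals $-x$ on $V$ and kills $e_1,e_2,e_3,z$.

\begin{lem}\label{model}
For all $v,v'\in V$ and all skew-adjoint $x,y$, we have:
\begin{enumerate}
\item $\rn{\nu_v}{\nu_{v'}}=0$ if and only if $\langle v,v'\rangle=0$;
\item $\rn{\check x}{\nu_v}=\nu_{xv}$;
\item $\rn{\check x}{\check y}=(xy-yx)^{\vee}$.
\end{enumerate}
In particular, $(E,\nu_v)$ is a nilpotent Lie algebra when $\langle v,v\rangle=0$.
\end{lem}

\begin{proof}
A double bracket can be non-zero only if the inner bracket is applied to $e_1,e_2$ and the outer one to $e_3$. By (\ref{jacobiator}), the only component of $\rn{\nu_v}{\nu_{v'}}$ is thus its value $-2\langle v,v'\rangle z$ on $(e_1,e_2,e_3)$. By (\ref{action}), the form $\rn{\check x}{\nu_v}$ sends $(e_1,e_2)$ to $xv$, sends $(e_3,w)$ to $-\langle v,xw\rangle z=\langle xv,w\rangle z$, and vanishes on the other pairs. Last, (\ref{action}) gives $\rn{\check x}{\check y}=\check y\check x-\check x\check y$, which proves (3).
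\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $1\leq m\leq n$, and assume compatibility up to order $2m-2$. This holds for $m=1$. By Lemma~\ref{step}, we have compatibility up to order $2m-1$, and order $2m$ follows once $\rn{\mu_m}{\mu_m}=0$. If $m\in\cE$, this is assumed. Otherwise, choose a type $(d,\Sigma,c)$ that covers $m$ by means of $a,b\in\Sigma$, and a shift $\cK$ of that type. Since $a+b<2m$, we have $\rn{\mu_a}{\mu_b}=0$, so that
\[
0=\rn{\rn{\cK}{\mu_a}}{\mu_b}+\rn{\mu_a}{\rn{\cK}{\mu_b}} .
\]
The lower terms in (\ref{shift}) contribute brackets of order at most $2m-1$, which vanish. Using (\ref{obstruction}), we get
\begin{align*}
0&=c(a)\rn{\mu_{a+d}}{\mu_b}+c(b)\rn{\mu_a}{\mu_{b+d}}\\
&=(-1)^{m+a+d}\bigl(c(a)+(-1)^dc(b)\bigr)\rn{\mu_m}{\mu_m} .
\end{align*}
Hence $\rn{\mu_m}{\mu_m}=0$. By induction we reach order $2n$, and Lemma~\ref{step} gives order $2n+1$.

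(ii) Let $V$ have basis $v_0,\dots,v_{2m}$, and set $v_k=0$ for $k>2m$. Define a symmetric bilinear form by $\langle v_k,v_l\rangle=(-1)^k$ if $k+l=2m$, and $\langle v_k,v_l\rangle=0$ otherwise. The map $x:v_k\mapsto v_{k+1}$ is skew-adjoint. Take $\mu=\nu_{v_0}$ and $\cN=\check x$. By Lemma~\ref{model}, $\mu$ is a nilpotent Lie bracket, $\mu_k=\nu_{v_k}$, and $\rn{\mu_k}{\mu_l}\neq0$ exactly when $k+l=2m$.

Let $(d,\Sigma,c)$ be one of the types. Extend $c$ to $\NN$ as follows: for $b\notin\Sigma$, set $c(b)=-(-1)^dc(2m-d-b)$ if $2m-d-b\in\Sigma$, and $c(b)=0$ otherwise. Then
\[
c(a)+(-1)^dc(b)=0\qquad\text{for all }a,b\in\NN\text{ with }a+b+d=2m .
\]
Indeed, this holds when $a,b\in\Sigma$ because the type does not cover $m$, and it holds by construction in the other cases. These equalities say that the map $y:v_a\mapsto c(a)v_{a+d}$ is skew-adjoint. By Lemma~\ref{model}, $\rn{\check y}{\mu_a}=c(a)\mu_{a+d}$ for all $a$.
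\end{proof}

The type $(2,\Sigma,1)$ covers $m$ if and only if $2m-2\in\Sigma+\Sigma$. This gives the next two corollaries.

\begin{cor}\label{basis}
For a subset $\Sigma\subset\NN$, the following are equivalent:
\begin{itemize}
\item[(i)] on every $L_\infty$-algebra, a form $\cN$ generates a hierarchy whenever there is a form $\cK$ of degree zero with $\rn{\cK}{\mu_a}=\mu_{a+2}$ for all $a\in\Sigma$;
\item[(ii)] every even natural number is the sum of two elements of $\Sigma$.
\end{itemize}
\end{cor}

For example, $\Sigma=2\NN$ satisfies (ii). So does the classical thin basis made of the integers whose non-zero binary digits are all in even positions or all in odd positions. That set has $O(\sqrt n)$ elements below $n$.

\begin{cor}\label{coboundary}
If $\rn{\cK}{\mu_a}=\mu_{a+2}$ for $0\leq a\leq n$, then the $\mu_k$ are compatible up to order $2n+3$, but $\mu_{n+2}$ need not be an $L_\infty$-structure. In particular, a co-boundary Nijenhuis form gives compatibility up to order $3$, and there is one on a $9$-dimensional Lie algebra for which $\mu_2$ is not a Lie bracket.
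\end{cor}

\begin{ex}
On a Gerstenhaber algebra, let $\cN_i$ be the product of $i$ elements. In \cite{AZ2}, forms $l_j$ are constructed, starting from the Gerstenhaber bracket $l_2$, such that $\rn{\cN_i}{l_j}=\binom{i+j-2}{i}l_{i+j-1}$ for $i,j\geq2$. For $\mu=l_2$ and $\cN=\cN_2$, each $\mu_a$ is a positive multiple of $l_{a+2}$. Hence $\cN_3$ is a shift of type $(2,\NN,c)$ with $c>0$. This type covers every $m$, so the pencil found in \cite{AZ2} is an instance of Theorem~\ref{main}.
\end{ex}

\begin{rem}
Suppose that every $\mu$-cocycle of degree $1$ is a co-boundary, as happens for a semisimple Lie algebra. If $\cN$ generates a hierarchy, then $\mu_{2m}=\rn{\cK_m}{\mu}$ for some $\cK_m$. This is a shift of type $(2m,\{0\},1)$, which covers $m$. For such $\mu$, the existence of shifts covering every $m$ is therefore necessary as well as sufficient.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{main}(i) uses only the axioms of a graded Lie algebra. It applies equally to the iterated Lie derivatives of a Poisson bivector along a vector field, and to the deformations of a Courant structure by a skew-symmetric tensor.
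\end{rem}

\section{Squares that do not commute}

In this section we look for conditions that bear on $\cN$ and $\cK$ alone. We start with a sufficient one, in which the square may be replaced by any even power.

\begin{prop}\label{power}
Let $p$ be a monic polynomial of degree $2r\geq2$, and let $\cK$ be a form of degree zero such that
\[
\rn{\cK}{\mu}=p(D)\mu\qquad\text{and}\qquad\rn{\cN}{\cK}\in\Span(\cN,\cK).
\]
Then $\cN$ generates a hierarchy if and only if $\mu_1,\dots,\mu_{r-1}$ are $L_\infty$-structures. In particular, a co-boundary Nijenhuis form whose square satisfies $\rn{\cN}{\cK}\in\Span(\cN,\cK)$ always generates a hierarchy.
\end{prop}

\begin{proof}
Write $\rn{\cN}{\cK}=a\cN+b\cK$. The Jacobi identity gives
\[
\rn{\cK}{\mu_{j+1}}=D\rn{\cK}{\mu_j}-a\,\mu_{j+1}-b\,\rn{\cK}{\mu_j}.
\]
Since $D\cF_i\subset\cF_{i+1}$, an induction on $j$ shows that $\rn{\cK}{\mu_j}-\mu_{j+2r}\in\cF_{j+2r-1}$ for all $j$. So $\cK$ is a shift of type $(2r,\NN,1)$. This type covers every $m\geq r$, and Theorem~\ref{main} applies.
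\end{proof}

\begin{cor}\label{finite}
If the $\mu_k$ span a space of dimension at most $2r$, then $\cN$ generates a hierarchy if and only if $\mu_1,\dots,\mu_{r-1}$ are $L_\infty$-structures. For $r\geq2$, the condition on $\mu_{r-1}$ cannot be omitted.
\end{cor}

\begin{proof}
Some monic polynomial $p$ of degree $2r$ satisfies $p(D)\mu=0$, so we may take $\cK=0$ in Proposition~\ref{power}. In the example of Theorem~\ref{main}(ii) with $m=r-1$, the $\mu_k$ span a space of dimension $2r-1$.
\end{proof}

For $r=1$ and Lie algebras, we recover the compatibility result for near-derivations \cite{PY}. For $r=2$, weak Nijenhuis forms suffice. The next example shows that Proposition~\ref{power} applies to forms that have no commuting square at all.

\begin{ex}
Let $E=\mathbb R^3$, with its vector product. A quadratic polynomial $b=\sum B_{ij}e_ie_j$, with $B$ symmetric, defines a Lie bracket $(X,Y)\mapsto B(X\times Y)$. By (\ref{action}), an endomorphism $T$ deforms $b$ into $T\cdot b=\operatorname{tr}(T)\,b-T(b)$, where $T$ acts on polynomials as a derivation. Take
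\[
b=e_1^2+e_2^2+e_1e_3+\tfrac34e_3^2,\qquad \cN:(e_1,e_2,e_3)\mapsto(-e_2,-e_3,0),\qquad \cK=\operatorname{diag}(3,2,1).
\]
The Lie algebra is isomorphic to $\mathfrak{so}(3)$, and
\[
\cN\cdot(\cN\cdot b)=2e_2^2+2e_1e_3+3e_3^2=\cK\cdot b,\qquad\rn{\cN}{\cK}=-\cN .
\]
An endomorphism that commutes with $\cN$ has the form $T=a_0\,\mathrm{Id}+a_1\cN+a_2\cN^2$. The coefficients of $e_1^2$ and $e_2^2$ in $T\cdot b$ are both equal to $a_0$, so $T$ is not a square. Thus $\cN$ is not Nijenhuis.
\end{ex}

We now prove that the relation in Proposition~\ref{power} is the weakest possible. A system of Lie relations between $\cN$ and $\cK$ is described by a Lie algebra $\mathfrak l$ with two marked elements. An \emph{action} of $\mathfrak l$ on $E$ is a Lie algebra morphism from $\mathfrak l$ to the forms of degree zero on $E$.

\begin{thm}\label{lie}
Let $\mathfrak l$ be a Lie algebra, of any dimension, and let $x,y\in\mathfrak l$. The following are equivalent:
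\begin{itemize}
\item[(i)] $[x,y]\in\Span(x,y)$;
\item[(ii)] for every $L_\infty$-algebra $(E,\mu)$ and every action $\phi$ of $\mathfrak l$ on $E$ such that $\cN=\phi(x)$ is co-boundary Nijenhuis with square $\phi(y)$, the form $\cN$ generates a hierarchy;
\item[(iii)] for every Lie algebra $(E,\mu)$ and every such action, $\mu_2$ is a Lie bracket.
\end{itemize}
\end{thm}

The proof relies on a computation in the enveloping algebra $U$ of $\mathfrak l$. Let $u\mapsto u^*$ be the anti-automorphism of $U$ that equals $-\mathrm{Id}$ on $\mathfrak l$. Set
\[
q=x^2-y,\qquad q^*=x^2+y,\qquad J=Uq+q^*U .
\]

\begin{lem}\label{pbw}
If $w=[x,y]$ does not belong to $\Span(x,y)$, then $x^4\notin J+\KK$.
\end{lem}

\begin{proof}
The elements $x,y,w$ are linearly independent. Let $(U_j)$ be the standard filtration of $U$. By the Poincar\'e-Birkhoff-Witt theorem, the associated graded algebra is the polynomial ring $S(\mathfrak l)$. We write $\sigma(u)\in S(\mathfrak l)$ for the symbol of $u\neq0$, and $\delta$ for the derivation of $S(\mathfrak l)$ that extends $[x,.]$.

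Set $\tau(a)=aq-q^*a$. Every element of $J$ can be written as $bq+\tau(a)$, with $a,b\in U$. Since $\tau(a'q)=\tau(a')q$, we may subtract from $a$ any element of $Uq$, at the cost of changing $b$. If $x^2$ divides $\sigma(a)$, such a subtraction lowers the degree of $a$. So we may assume that either $a=0$ or $x^2$ does not divide $\sigma(a)$.

Suppose that $a\neq0$ has degree $j$. Then
\[
\tau(a)=-x[x,a]-[x,a]x-ay-ya
\]
lies in $U_{j+1}$, and its class in $S^{j+1}(\mathfrak l)$ is $-2\Theta(\sigma(a))$, where $\Theta(f)=x\,\delta f+yf$. We claim that $x^2$ divides $f$ whenever it divides $\Theta(f)$. Indeed, $x$ then divides $yf$, so $f=xg$. As $\delta x=0$, we have $\Theta(f)=x\Theta(g)$. So $x$ divides $\Theta(g)$, and therefore divides $g$.

It follows that $\tau(a)$ has degree exactly $j+1$, and that its symbol is not divisible by $x^2$. The symbol of $bq$ is divisible by $x^2$ when $b\neq 0$, so the leading terms of $bq$ and $\tau(a)$ cannot cancel. Hence, if $bq+\tau(a)\in U_2$, then $b\in\KK$ and $a\in U_1$. Every element of $J\cap U_2$ thus has a class in $S^2(\mathfrak l)$ of the form $bx^2-2\Theta(f)$, with $b\in\KK$ and $f\in\mathfrak l$.

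Now assume that $x^4\in J+\KK$. From the identity
\[
2x^4-(xw+wx)=x^2q+q^*x^2\in J
\]
we get $xw+wx\in J+\KK$. So $2xw=bx^2-2x[x,f]-2yf$ in $S^2(\mathfrak l)$, for some $b\in\KK$ and $f\in\mathfrak l$. Then $x$ divides $yf$, so $f=\lambda x$ with $\lambda\in\KK$. This gives $2w=bx-2\lambda y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Proposition~\ref{power} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume that (i) fails. By Lemma~\ref{pbw}, there is a linear form $\psi$ on $U$ that vanishes on $J+\KK$ and satisfies $\psi(x^4)=1$. Both $J+\KK$ and $x^4$ are invariant under $*$, so after averaging we may assume that $\psi(u^*)=\psi(u)$ for all $u$.

Consider the $\mathfrak l$-module $V=U/Uq$, and let $v$ be the class of $1$. Since $\psi$ vanishes on $J$, the formula $\langle uv,u'v\rangle=\psi(u^*u')$ defines a bilinear form on $V$. This form is symmetric, and $\mathfrak l$ acts by skew-adjoint maps. Moreover,
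\[
x^2v=yv,\qquad\langle v,v\rangle=0,\qquad\langle x^2v,x^2v\rangle=1 .
\]
By Lemma~\ref{model}, $\mu=\nu_v$ is a Lie bracket and $\xi\mapsto\check\xi$ is an action of $\mathfrak l$. The form $\check x$ is co-boundary Nijenhuis with square $\check y$, and $\mu_2=\nu_{x^2v}$ is not a Lie bracket. So (iii) fails.
\end{proof}

\begin{rem}
The Lie algebra constructed in this proof may be infinite-dimensional. This cannot be avoided in general, since $\mathfrak l$ may have no non-trivial representation of finite dimension. We do not classify the relations that suffice when $E$ is required to be finite-dimensional.
\end{rem}

\section{A converse of the hierarchy theorem}

In this section we show that a form which generates a hierarchy acquires a commuting square once the $L_\infty$-algebra is enlarged.

Let $\varpi:\hat E\to E$ be a surjective linear map of degree zero. We say that a form $\hat\nu$ on $\hat E$ \emph{projects} onto a form $\nu$ on $E$ if, in each arity $k\geq0$,
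\[
\varpi\bigl(\hat\nu(X_1,\dots,X_k)\bigr)=\nu(\varpi X_1,\dots,\varpi X_k).
\]

\begin{thm}\label{converse}
The form $\cN$ generates a hierarchy with respect to $\mu$ if and only if there exist an $L_\infty$-algebra $(\hat E,\hat\mu)$, a Nijenhuis form $\hat\cN$ with respect to $\hat\mu$, and a surjective linear map $\hat E\to E$ of degree zero through which $\hat\mu$ projects onto $\mu$ and $\hat\cN$ projects onto $\cN$.
\end{thm}

\begin{proof}
Projection is compatible with insertions, hence with the Richardson-Nijenhuis bracket. If such data exist, then $\rn{\hat\mu_k}{\hat\mu_l}$ projects onto $\rn{\mu_k}{\mu_l}$. The former vanishes by Theorem~\ref{old}, so the latter vanishes by surjectivity.

Conversely, assume that $\cN$ generates a hierarchy. Let $\hat E_i=E_i[[s]]$, and let $\varpi$ be the evaluation at $s=0$. Extend the forms on $E$ to $\hat E$ by $\KK[[s]]$-multilinearity, and set
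\[
\hat\mu=\sum_{j\geq0}\frac{s^j}{j!}\,\mu_{2j},\qquad\hat\cN=\cN,\qquad\hat\cK=-\frac{\partial}{\partial s}.
\]
We regard these as forms on the graded $\KK$-vector space $\hat E$. The first two project onto $\mu$ and $\cN$. We have $\rn{\hat\mu}{\hat\mu}=0$, because the $\mu_{2j}$ are pairwise compatible. By (\ref{action}) and the Leibniz rule, bracketing with $\hat\cK$ differentiates a form $\sum_js^j\nu_j$ with respect to $s$. Therefore $\rn{\hat\cK}{\hat\cN}=0$ and
\[
\rn{\hat\cK}{\hat\mu}=\sum_{j\geq0}\frac{s^j}{j!}\,\mu_{2j+2}=\rn{\hat\cN}{\rn{\hat\cN}{\hat\mu}} .
\]
So $\hat\cN$ is Nijenhuis, with square $\hat\cK$.
\end{proof}

When $E$ is a Lie algebra, or a Lie $n$-algebra, so is the space $\hat E$ constructed here.

\section{The case of Lie algebras}

In this section $(E,\mu)$ is a Lie algebra, of any dimension, and $\cN=N$ is an endomorphism of $E$. We assume nothing about squares, and we ask how many of the conditions in Proposition~\ref{equiv}(ii) have to be checked.

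\begin{thm}\label{bound}
Let $r\geq2$.
\begin{itemize}
\item[(i)] If the minimal polynomial of $N$ has degree $r$, then $N$ generates a hierarchy if and only if $\mu_1,\dots,\mu_{3r-5}$ are Lie brackets.
\item[(ii)] There is a finite-dimensional nilpotent Lie algebra with an endomorphism whose minimal polynomial has degree $r$, such that $\mu_k$ is a Lie bracket for $k<3r-5$ and $\mu_{3r-5}$ is not.
\end{itemize}
\end{thm}

We first translate the problem into commutative algebra. Below, $(a,b,c)$ always denotes a cyclic permutation of $(1,2,3)$. Let $p$ be a monic polynomial of degree $r$, and let $R$ be a commutative $\KK$-algebra containing elements $x_0,x_1,x_2,x_3$ with $p(x_i)=0$. For $c=1,2,3$, let $R_c$ be a copy of $R[y]/(p(y))$, and define in $R_c$
\begin{equation}\label{uc}
\alpha_c=x_a+x_b-y,\qquad\beta_c=y+x_c-x_0,\qquad u_c=\alpha_c\beta_c .
\end{equation}
The sum $s=\alpha_c+\beta_c=x_1+x_2+x_3-x_0$ lies in $R$ and does not depend on $c$.

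\begin{lem}\label{monic}
Let $p=\prod_\lambda(t-\lambda)^{\rho(\lambda)}\in\mathbb C[t]$ have degree $r\geq2$. Let $\lambda_0,\dots,\lambda_3$ be roots of $p$, not necessarily distinct, and let
\[
R=\mathbb C[x_0,\dots,x_3]\big/\bigl((x_i-\lambda_i)^{\rho(\lambda_i)},\ 0\leq i\leq3\bigr).
\]
Then there is a monic $F\in R[t]$, of degree at most $3r-4$, such that $F(u_c)=0$ for $c=1,2,3$.
\end{lem}

\begin{proof}
The algebra $R_c$ is the product of the components $R_{c,\lambda}=R[y]/(y-\lambda)^{\rho(\lambda)}$, which are free over $R$ of rank $\rho(\lambda)$. Let $Q_{c,\lambda}\in R[t]$ be the characteristic polynomial of multiplication by $u_c$ on $R_{c,\lambda}$, and let $Q_c=\prod_\lambda Q_{c,\lambda}$. By the Cayley-Hamilton theorem, $Q_{c,\lambda}(u_c)$ vanishes in $R_{c,\lambda}$. The product $Q_1Q_2Q_3$ has degree $3r$, so we have to save four degrees.

\emph{Case 1: no three of the $\lambda_i$ are equal.} Set $w_j=x_j(s-x_j)$ for $j=1,2,3$. The $R$-algebra morphisms $R_c\to R$ that send $y$ to $x_b$, $x_a$ and $x_0$ map $u_c$ to $w_a$, $w_b$ and $w_c$, respectively. So every $w_j$ is a root of every $Q_c$.

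Next, $w_a-w_b=(x_a-x_b)(x_c-x_0)$. By the assumption of this case, at most one $c$ satisfies $\lambda_c=\lambda_0$, and at most one satisfies $\lambda_a=\lambda_b$. For a remaining $c$, the element $w_a-w_b$ is invertible in the local ring $R$. Then $G=(t-w_a)(t-w_b)$ divides $Q_1$, $Q_2$ and $Q_3$, and we take $F=G\,(Q_1/G)(Q_2/G)(Q_3/G)$.

In the other cases, we use the following fact: if $\varepsilon_i^{n_i}=0$ for $i=1,2,3$, then $(\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)^{n_1+n_2+n_3-2}=0$.

\emph{Case 2: three of the $\lambda_i$ equal $\lambda$, and the fourth is $\lambda'\neq\lambda$.} Write $\rho=\rho(\lambda)$, $\rho'=\rho(\lambda')$ and $n=\max(3\rho-2,\ \rho+2\rho'-2)$.
\begin{itemize}
\item Suppose that $\lambda_0=\lambda'$. Then, for all $c$, we have $(\alpha_c-\lambda)^n=0$ in $R_{c,\lambda}$ and $(\beta_c-\lambda)^n=0$ in $R_{c,\lambda'}$.
\item Otherwise we may assume that $\lambda_3=\lambda'$. Then $(\alpha_c-\lambda)^n=0$ in $R_{3,\lambda}$, $R_{1,\lambda'}$ and $R_{2,\lambda'}$, while $(\beta_c-\lambda)^n=0$ in $R_{1,\lambda}$ and $R_{2,\lambda}$.
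\end{itemize}
Since $(\alpha_c-\lambda)(\beta_c-\lambda)=u_c-\lambda s+\lambda^2$, the polynomial $(t-\lambda s+\lambda^2)^n$ kills $u_c$ in all the listed components. Their total rank is at least $3\rho+2\rho'\geq n+4$. We obtain $F$ from $Q_1Q_2Q_3$ by replacing the corresponding factors with this polynomial.

\emph{Case 3: all the $\lambda_i$ equal $\lambda$.} Write $\rho=\rho(\lambda)$. If $\rho=1$, the three $u_c$ coincide, and $F=Q_1$ has degree $r\leq3r-4$. If $\rho\geq2$, set $n=\lceil(3\rho-2)/2\rceil$, so that $n\leq3\rho-4$. In $R_{c,\lambda}$ we have
\[
(\alpha_c-\lambda)^{2n}+(\beta_c-\lambda)^{2n}=0 .
\]
The left hand side is symmetric in $\alpha_c$ and $\beta_c$. It is a polynomial of degree $n$ in $u_c$, with coefficients in $\mathbb C[s]$ that do not depend on $c$, and with leading coefficient $2(-1)^n$. After normalization, this polynomial replaces the factor $Q_{1,\lambda}Q_{2,\lambda}Q_{3,\lambda}$, of degree $3\rho$.
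\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Denote the Jacobiator of $\mu_k$ by
\[
J_k(X_1,X_2,X_3)=\sum_{c=1}^3\mu_k(\mu_k(X_a,X_b),X_c).
\]

(i) The condition is clearly necessary. For the converse we may assume that $\KK=\mathbb C$. Let $p$ be the minimal polynomial of $N$, and let $E=\oplus_\lambda E^\lambda$ be the decomposition into generalized eigenspaces. Fix roots $\lambda_0,\dots,\lambda_3$ of $p$, and let $\mathcal M$ be the space of trilinear maps $E^{\lambda_1}\times E^{\lambda_2}\times E^{\lambda_3}\to E^{\lambda_0}$. It is a module over the ring $R$ of Lemma~\ref{monic}, where $x_0$ applies $N$ to the value and $x_i$, for $i\geq1$, applies $N$ to the $i$-th argument. Let $\Phi_c:R_c\to\mathcal M$ be the $R$-linear map that sends $y^j$ to the $E^{\lambda_0}$-component of
\[
(X_1,X_2,X_3)\mapsto\mu\bigl(N^j\mu(X_a,X_b),X_c\bigr).
\]
By (\ref{action}), deforming the inner bracket amounts to multiplying by $\alpha_c$, and deforming the outer one to multiplying by $\beta_c$. So the component of $J_k$ in $\mathcal M$ is $\sum_c\Phi_c(u_c^k)$.

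Dividing $t^k$ by the polynomial $F$ of Lemma~\ref{monic}, we find $f_j\in R$ such that $u_c^k=\sum_{j=0}^{3r-5}f_ju_c^j$ for all three values of $c$. Hence, if $J_0,\dots,J_{3r-5}$ vanish, so does every component of every $J_k$. Proposition~\ref{equiv} concludes the proof.

(ii) Suppose first that $r\geq3$. In (\ref{uc}), take $R=\KK[\varepsilon]/(\varepsilon^2)$ and
\[
x_1=\varepsilon,\quad x_2=0,\quad x_3=x_0=1,\qquad p(t)=t^2(t-1)\prod_{i=1}^{r-3}(t-2i-1).
\]
Then
\[
u_1=-(1-y)^2+\varepsilon(1-y),\qquad u_2=-(1-y)^2-\varepsilon(1-y),\qquad u_3=-y^2+\varepsilon y .
\]
Let $F=F_0+\varepsilon F_1$, with $F_0,F_1\in\KK[t]$, be a monic polynomial that kills the three $u_c$. The equations $F(u_1)=F(u_2)=0$ imply that $p(y)$ divides both $F_0(-(1-y)^2)$ and $(1-y)F_0'(-(1-y)^2)$. So $-1$ is a root of $F_0$ of multiplicity at least $3$, and each $-(2i)^2$, for $1\leq i\leq r-3$, is a root of multiplicity at least $2$. The equation $F(u_3)=0$ implies that $p(y)$ divides both $F_0(-y^2)$ and $yF_0'(-y^2)+F_1(-y^2)$. So each $-(2i+1)^2$ is a root of $F_0$, and reduction modulo $y^2$ gives $F_0(0)=F_0'(0)=0$. Altogether,
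\[
\deg F\geq3+2(r-3)+(r-3)+2=3r-4 .
\]
For $r=2$, take $R=\KK$, $x_0=\dots=x_3=0$ and $p(t)=t(t-1)$. Then $u_c=-y^2$ is not a scalar, and again $\deg F\geq3r-4$.

In both cases, the element $u=(u_1,u_2,u_3)$ of $R_1\times R_2\times R_3$ satisfies $u^{3r-5}\notin\sum_{k<3r-5}Ru^k$. Choose a $\KK$-linear form $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ that vanishes on this sum but not on $u^{3r-5}$. Set
\[
A_1=R,\qquad A_2=A_3=\KK,\qquad W_c=A_a\otimes A_b\otimes\KK[y]/(p(y)),
\]
so that $W_c\otimes A_c=R_c$. Let $E$ be the direct sum of the $A_c$, the $W_c$ and a line $\KK z$. Let $N$ act by $x_c$ on $A_c$, by $y$ on $W_c$ and by $x_0$ on $\KK z$. Its minimal polynomial is $p$. Define a skew-symmetric bracket by
\[
\mu(f_a,f_b)=f_a\otimes f_b\otimes1\in W_c,\qquad\mu(w,f_c)=\varphi_c(w\otimes f_c)\,z,
\]
for $f_i\in A_i$ and $w\in W_c$, and let it vanish on the other pairs of summands. By (\ref{action}),
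\[
\mu_k(f_a,f_b)=\alpha_c^k\,(f_a\otimes f_b\otimes1),\qquad\mu_k(w,f_c)=\varphi_c\bigl(\beta_c^k\,(w\otimes f_c)\bigr)\,z .
\]
The only component of $J_k$ is therefore $J_k(f_1,f_2,f_3)=\varphi(f_1f_2f_3\,u^k)\,z$. It vanishes for $0\leq k<3r-5$, and it does not vanish for $k=3r-5$. In particular $\mu$ is a Lie bracket, and it is clearly nilpotent.
\end{proof}

\begin{cor}
An endomorphism of a Lie algebra of dimension $n\geq2$ generates a hierarchy as soon as $\mu_1,\dots,\mu_{3n-5}$ are Lie brackets. On any Lie algebra, a weak Nijenhuis endomorphism that satisfies a quadratic equation generates a hierarchy.
\end{cor}

\begin{proof}
Scalar endomorphisms always generate hierarchies. For the others, the first statement follows from $2\leq r\leq n$. For the second, $r=2$, and a weak Nijenhuis form satisfies $\rn{\mu_1}{\mu_1}=0$ by (\ref{obstruction}).
\end{proof}

\section{Hierarchies on multiplicative $L_\infty$-structures associated to Lie algebroids}

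In this section we apply Corollary~\ref{basis}, with $\Sigma=2\NN$, to the two co-boundary Nijenhuis forms of \cite[Section 7]{AZ1}. We also obtain a geometric example of a co-boundary Nijenhuis form without a hierarchy.

Let $(A,[.,.],\rho)$ be a Lie algebroid, and let $E=\Gamma(\wedge A)[2]$. We use the following facts from \cite[Sections 6 and 7]{AZ1}. The multi-derivations of $E$ are closed under the Richardson-Nijenhuis bracket, and they are determined by their values on functions and on sections of $A$. Pre-Lie algebroid structures on $A$ correspond to binary multi-derivations of degree $1$, through
\[
l_2^{[.,.]}(P,Q)=(-1)^{p-1}[P,Q]_{_{SN}},\qquad P\in\Gamma(\wedge^pA),
\]
where $[.,.]_{_{SN}}$ is the Schouten-Nijenhuis bracket. Lie algebroids correspond to the $L_\infty$-structures among them. A bivector $\pi$ is a $0$-form of degree zero. A $(1,1)$-tensor $T$ and a $2$-form $\omega$ extend by derivation to forms $\underline T$ and $\underline\omega$ of degree zero, and
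\begin{equation}\label{dictionary}
\rn{\underline T}{l_2^{[.,.]}}=l_2^{[.,.]_T},\qquad
\rn{\underline\omega}{l_2^{[.,.]}}=\underline{\diff^A\omega},\qquad
\rn{\pi}{\underline\omega}=\underline{\pi^{\#}\circ\omega^\flat}.
\end{equation}
Here $[X,Y]_T=[TX,Y]+[X,TY]-T[X,Y]$, and the deformed anchor is $\rho\circ T$.

We take $\mu=l_2^{[.,.]}$. Given $T$, we write $l^{(j)}$ for the form associated to $[.,.]_{T^j}$, so that $l^{(0)}=\mu$. If $T$ has vanishing Nijenhuis torsion, then deforming $[.,.]_{T^j}$ by $T^i$ gives the Lie algebroid bracket $[.,.]_{T^{i+j}}$ \cite{KSM}. In other words,
\begin{equation}\label{powers}
\rn{\underline{T^i}}{l^{(j)}}=l^{(i+j)} .
\end{equation}

Let $(\pi,T)$ be a Poisson-Nijenhuis structure, and define bivectors $\pi_j$ by $\pi_j^{\#}=T^j\circ\pi^{\#}$. By the classical hierarchy theorem \cite{KSM}, $[\pi_i,\pi_j]_{_{SN}}=0$, and the Schouten-Nijenhuis bracket of $[.,.]_{T^i}$ satisfies $[\pi_j,.]^{T^i}_{_{SN}}=[\pi_{i+j},.]_{_{SN}}$. Setting $\delta_j=\rn{\pi_j}{\mu}$, we get
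\begin{equation}\label{pn}
\rn{\pi_j}{l^{(i)}}=\delta_{i+j},\qquad\rn{\pi}{\delta_j}=0,\qquad\rn{\underline{T^i}}{\pi_j}=-2\pi_{i+j},
\end{equation}
where the last equality follows from (\ref{action}). The form $\cN=\underline T+\pi$ has the square $\cK=\underline{T^2}$ \cite{AZ1}. Since $\rn{\cN}{\cK}=2\pi_2$, Theorem~\ref{old} does not apply to this pair in general.

\begin{prop}
For every Poisson-Nijenhuis structure $(\pi,T)$, the form $\cN=\underline T+\pi$ generates a hierarchy, which is given by
\[
\mu_{2j}=l^{(2j)},\qquad\mu_{2j+1}=l^{(2j+1)}+\delta_{2j}.
\]
\end{prop}

\begin{proof}
By the Jacobi identity and (\ref{pn}),
\[
\rn{\underline T}{\delta_j}=-2\rn{\pi_{j+1}}{\mu}+\rn{\pi_j}{l^{(1)}}=-\delta_{j+1}.
\]
So $Dl^{(j)}=l^{(j+1)}+\delta_j$ and $D\delta_j=-\delta_{j+1}$. Hence $D^2l^{(j)}=l^{(j+2)}$, and the formulas follow. By (\ref{powers}), $\rn{\underline{T^2}}{\mu_{2j}}=\mu_{2j+2}$ for all $j$, and Corollary~\ref{basis} applies.
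\end{proof}

Next, let $\pi$ be a Poisson bivector and $\omega$ a closed $2$-form on $A$. Set
\[
T=-\pi^{\#}\circ\omega^\flat,\qquad\omega_T(X,Y)=\omega(TX,Y).
\]
Then $\omega_T$ is a $2$-form, and $\underline T=\rn{\underline\omega}{\pi}$. In \cite{AZ1}, such a pair $(\pi,\omega)$ is called a $P\Omega$-structure, and $\pi+\underline\omega$ is shown to be co-boundary Nijenhuis. The usual definition \cite{KR} also requires $\omega_T$ to be closed, which makes $T$ a Nijenhuis tensor; hierarchies of such structures are constructed in \cite{AN}. We do not assume that $\omega_T$ is closed.

\begin{prop}\label{pomega}
Let $\pi$ be Poisson and $\omega$ closed, and let $\cN=\pi+\underline\omega$. Then $\mu_2=l^{(1)}$. If $T$ has vanishing Nijenhuis torsion, then $\mu_{2j}=l^{(j)}$ for all $j$, and $\cN$ generates a hierarchy. When $A=TM$, the form $\cN$ generates a hierarchy if and only if $T$ has vanishing Nijenhuis torsion.
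\end{prop}

\begin{proof}
Let $P$, $W$, $H$ and $H_2$ be the operators of bracketing with $\pi$, $\underline\omega$, $\underline T$ and $\underline{T^2}$. Then $D=P+W$ and $H=WP-PW$. Bracketing a $2$-form three times with $\pi$ gives zero, so
\begin{equation}\label{cubic}
P^3W-3P^2WP+3PWP^2-WP^3=0 .
\end{equation}
Evaluation on sections gives $\rn{\underline T}{\underline\omega}=2\underline{\omega_T}$, and (\ref{dictionary}) gives $\rn{\underline{\omega_T}}{\pi}=\underline{T^2}$. So $2H_2$ is the double commutator $[[H,W],P]$, that is,
\begin{equation}\label{quartic}
2H_2=2WPWP-2PWPW+P^2W^2-W^2P^2 .
\end{equation}

Let $\nu$ be a binary multi-derivation of degree $1$. Then $W^2\nu$ is a multi-derivation $4$-form of degree $1$. On functions and sections it takes values in degree at most $-3$, so $W^2\nu=0$. Suppose that
\begin{equation}\label{hyp}
P^2\nu=0\qquad\text{and}\qquad PW\nu=0 .
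\end{equation}
Then $D^2\nu=WP\nu=H\nu$. Moreover, (\ref{cubic}) gives $P^2H\nu=P^2WP\nu=0$, and (\ref{quartic}) gives
\[
H_2\nu=WPWP\nu=WPH\nu=H^2\nu+PWH\nu .
\]
So $H\nu$ also satisfies (\ref{hyp}), provided that $H_2\nu=H^2\nu$.

Since $\pi$ is Poisson and $\omega$ is closed, $\nu=\mu$ satisfies (\ref{hyp}). Hence $\mu_2=H\mu=l^{(1)}$. If $T$ has vanishing torsion, then $H_2l^{(j)}=H^2l^{(j)}$ by (\ref{powers}). By induction, every $l^{(j)}$ satisfies (\ref{hyp}), and $D^2l^{(j)}=l^{(j+1)}$. Thus $\mu_{2j}=l^{(j)}$ and $\rn{\underline T}{\mu_{2j}}=\mu_{2j+2}$, so Corollary~\ref{basis} applies.

Last, suppose that $A=TM$ and that $\cN$ generates a hierarchy. Then $\mu_2=l^{(1)}$ is an $L_\infty$-structure, so $[.,.]_T$ is a Lie algebroid bracket with anchor $T$. The anchor of a Lie algebroid preserves brackets, so $T[X,Y]_T=[TX,TY]$. This says that the torsion of $T$ vanishes.
\end{proof}

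\begin{ex}
On $M=\mathbb R^3$, take $\pi=\partial_1\wedge\partial_2$ and $\omega=\diff(x_1x_3)\wedge\diff x_2$. Then
\[
T\partial_1=x_3\partial_1,\qquad T\partial_2=x_3\partial_2,\qquad T\partial_3=x_1\partial_1 .
\]
The torsion of $T$ takes the value $x_3\partial_2$ on $(\partial_2,\partial_3)$. By Proposition~\ref{pomega} and its proof, $\pi+\underline\omega$ is co-boundary Nijenhuis with square $\underline T$, but its second deformation is not an $L_\infty$-structure.
\end{ex}

\end{document}
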